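\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\medskip\refstepcounter{para}\noindent\textbf{\thepara.}\ }
\newtheorem{Theorem}[para]{Theorem}
\newtheorem{Proposition}[para]{Proposition}
\newtheorem{Lemma}[para]{Lemma}
\let\ot\otimes
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathscr A}
\newcommand{\CC}{\mathbf C}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\Fin}{\mathrm{Fin}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\title{Braided differential forms and integral homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

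Sullivan's polynomial forms \cite{Su} are a strictly commutative model for
rational cochains, and they determine the rational homotopy type. Over the
integers, Steenrod operations rule out such a model. Karoubi proposed to keep
strict commutativity and to replace the flip $a\ot b\mapsto\pm b\ot a$ by a
solution $R$ of the Yang--Baxter equation. The braiding of twisted K\"ahler
forms, due to Karoubi and Suarez Alvarez \cite{KS}, is the local model for this
program. After announcing $p$-adic statements in \cite{K1,K2}, Karoubi
conjectured in \cite{K3} that the braiding of his algebra of forms determines
the homotopy type. The introduction of \cite{K4} records the question as open.

In this paper we carry out the program with a new algebra of forms. To every
simplicial set $X$ we attach a differential graded ring $\A(X)$, equivalent to
the integral cochains, which is strictly commutative with respect to a
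braiding satisfying $R^2=1$. We prove that \emph{the pair $(\A(X),R)$, with no
further structure, determines the homotopy type of $X$} when $X$ is nilpotent
of finite type. We also show that every $E_\infty$-algebra, over any
commutative ring, has a strictly commutative model of this kind. The
constructions rest on a single $R$-matrix over $\Z$, for which the symmetric
groups act freely on tensor powers. We make no claim about the particular,
non-involutive, braided algebra of \cite{K3}.

Earlier cochain models that determine the homotopy type carry more structure,
or change the tensor product. Mandell \cite{M2} uses an $E_\infty$-operad,
Karoubi \cite{K4} a subcomplex of $A\ot A$ on which the product commutes, and
Richter and Sagave \cite{RSa} diagrams of complexes with a convolution
product. The last two results are deduced from Mandell's theorem. That
deduction is not available here, because our structure includes no homotopy
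between $R$ and the flip, and we give a direct proof. We do borrow from
\cite{RSa} its model of the simplex. The use of tensor powers as a functor on
finite sets has precedents in Podkorytov's work on finite-dimensional algebras
\cite{P1} and on homotopy invariants of finite degree \cite{P2}. Over $\Q$, the
associative structure alone is known to suffice \cite{CPRW}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generalities and statement of the theorems}

\para Complexes are cohomologically graded, and the ground ring is $\Z$ unless
another is named. We write $C^*(X)$ for the normalized cochains of a simplicial
set. A space is \emph{of finite type} if it is connected and each of its
homology groups is finitely generated. We denote by $\Fin$ the category of
finite sets, by $\FI$ its subcategory of injections, and by $\Sigma_I$ the
symmetric group of $I$. A \emph{monoidal functor} always has invertible
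structure maps, but it is \emph{not} required to respect symmetries.

\para Let $(A,\mu,\eta)$ be a differential graded algebra. As in \cite{KS}, a
\emph{braiding} of $A$ is a chain map $R:A\ot A\to A\ot A$ such that
\begin{gather*}
R(\eta\ot1)=1\ot\eta,\qquad R(1\ot\eta)=\eta\ot1,\qquad
R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23},\\
(\mu\ot1)R_{23}R_{12}=R(1\ot\mu),\qquad (1\ot\mu)R_{12}R_{23}=R(\mu\ot1),
\qquad \mu R=\mu,
\end{gather*}
where $R_{12}=R\ot1$ and $R_{23}=1\ot R$. If moreover $R^2=1$, we call $(A,R)$
an \emph{$R$-commutative algebra}; \textit{cf.}~\cite{Ba}. Morphisms are the
maps $f$ of differential graded algebras such that $f\ot f$ commutes with the
braidings.

The braiding of \cite{KS} is not involutive in general, even when
$\alpha^2=1$: the component of $R^2(a\ot db)$ in
$\Omega^1_\alpha\ot\Omega^0_\alpha$ is $da\ot(b-\alpha b)$.

\para\label{powers} Let $A$ be $R$-commutative and let $S$ be a finite set. The
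\emph{twisted power} $A^{[S]}$ is the differential graded algebra generated by
algebra maps $j_s:A\to A^{[S]}$, $s\in S$, subject to
\begin{equation}\label{rel}
\mu(j_t\ot j_s)=\mu(j_s\ot j_t)R\qquad(s,t\in S).
\end{equation}
It is a functor of $A$ and of $S\in\Fin$. For $S=\{1,\dots,n\}$, the map
\[
A^{\ot n}\to A^{[S]},\qquad a_1\ot\dots\ot a_n\mapsto j_1(a_1)\cdots j_n(a_n)
\]
is bijective. Indeed, it is onto by \eqref{rel}. On the other hand, the axioms
make $A^{\ot n}$ an iterated twisted tensor product of algebras \cite{JLPV}. In
that algebra \eqref{rel} holds for $t>s$ by construction, for $t=s$ because
$\mu R=\mu$, and for $t<s$ because $R^2=1$. This provides a left inverse.

In particular, a quasi-isomorphism of torsion-free $R$-commutative algebras
induces quasi-isomorphisms of all twisted powers.

\para\label{principle} Let $(\mathscr C,\boxtimes)$ be a symmetric monoidal
category and $\Lambda$ a monoidal functor from $\mathscr C$ to complexes. The
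image of the symmetry is a map
$R_{M,N}:\Lambda M\ot\Lambda N\to\Lambda N\ot\Lambda M$, natural in $M$ and
$N$. If $M$ is a commutative monoid, then $(\Lambda M,R_{M,M})$ is
$R$-commutative, since each axiom is the image of an identity in $\mathscr C$.

\para We can now state the results. The first provides the $R$-matrix.

\begin{Theorem}\label{thm:R}
There is a monoidal functor $L:(\FI^{\mathrm{op}},\sqcup)\to(\mathrm{Ab},\ot)$
such that $L(I)$ is a free $\Z[\Sigma_I]$-module for every $I$, and such that
$L(\{1\})\to L(\emptyset)=\Z$ is onto.
\end{Theorem}

Concretely, $V=L(\{1\})$ is a free abelian group with an involutive solution
$R$ of the Yang--Baxter equation and a surjection $\varepsilon:V\to\Z$, such
that $(\varepsilon\ot1)R=1\ot\varepsilon$ and each $V^{\ot n}$ is a free
$\Z[\Sigma_n]$-module. The rank $r$ of $V$ has to be infinite, since $n!$
cannot divide $r^n$ for all $n$.

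\begin{Theorem}\label{thm:forms}
There is a contravariant functor $X\mapsto\A(X)$ from simplicial sets to
torsion-free $R$-commutative algebras concentrated in degrees $\geq0$, with the
following properties.
\begin{enumerate}
\item[(a)] A natural zigzag of quasi-isomorphisms of algebras connects $\A(X)$
with $C^*(X)$.
\item[(b)] The functor takes inclusions to surjections and pushouts to
pullbacks.
\item[(c)] The braiding is the case $X=Y$ of maps
$\A^p(X)\ot\A^q(Y)\to\A^q(Y)\ot\A^p(X)$ which are natural in $X$ and $Y$
separately.
\end{enumerate}
\end{Theorem}

Let $\mathscr H$ be the category obtained from torsion-free $R$-commutative
algebras by inverting the quasi-isomorphisms.

\begin{Theorem}\label{thm:main}
Two nilpotent spaces of finite type $X$ and $Y$ are weakly equivalent if and
only if $\A(X)$ and $\A(Y)$ are isomorphic in $\mathscr H$. Moreover, for $X$
any finite simplicial set and $Y$ nilpotent of finite type, the map
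$[X,Y]\to\mathscr H(\A(Y),\A(X))$ has a natural left inverse.
\end{Theorem}

\begin{Theorem}\label{thm:rect}
Let $k$ be a commutative ring. To every $E_\infty$-algebra $E$ over $k$ one can
associate functorially an $R$-commutative $k$-algebra $A$, free as a
$k$-module, such that $S\mapsto A^{[S]}$ and $S\mapsto E^{\ot^{\mathbb L}S}$
are equivalent $\Fin$-diagrams of associative differential graded algebras.
\end{Theorem}

Thus $A$ is quasi-isomorphic to $E$, and the homotopy invariant products
$E^{\ot n}\to E$ are represented by the strictly $\Sigma_n$-invariant products
$A^{\ot n}\to A$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $R$-matrix}

\para We first make $\FI^{\mathrm{op}}$ act on a product of copies of
$\mathrm{Ab}$ indexed by $a\geq0$. This gives a version of $L$ depending on the
parameter $a$, which we then let tend to infinity. (A different stabilization
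is used in \cite{BJ} to factor anyon chains as tensor products.)

Let $\mathscr D$ be the category of non-empty finite linearly ordered sets and
weakly increasing maps \emph{preserving the least element}. Let $\mathscr M$ be
the category of functors $\mathscr D^{\mathrm{op}}\to\mathrm{Ab}$. Put
$[n]=\{0<\dots<n\}$ and $P_n=\Z\mathscr D(-,[n])$. Let $m_n$ be the quotient of
$P_n$ by the span of the non-surjective maps, so that the surjections
$S\to[n]$ form a basis of $m_n(S)$. The following is a known variant of the
Dold--Kan theorem, \textit{cf.}~\cite{LS,Wa}.

\begin{Lemma}\label{ss}
The $m_n$ are finitely generated projective objects, $\Hom(m_n,m_n)=\Z$, and
$\Hom(m_n,m_l)=0$ for $n\neq l$. For every $F\in\mathscr M$, evaluation is an
isomorphism $\bigoplus_n\Hom(m_n,F)\ot m_n\to F$.
\end{Lemma}

\begin{proof}
For $T\subset\{1,\dots,n\}$, let $\pi_T:[n]\to[n]$ send $i$ to $i-1$ if
$i\in T$, and to $i$ otherwise. This is a morphism of $\mathscr D$, surjective
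only when $T=\emptyset$. If $\theta:S\to[n]$ misses $i$, then $\pi_T\theta$
does not depend on whether $i\in T$. Hence
$\theta\mapsto\sum_T(-1)^{|T|}\pi_T\theta$ kills non-surjective maps, and it
defines a section of $P_n\to m_n$. So $m_n$ is projective, and the filtration
of $P_n$ by the size of the image splits:
$P_n\cong\bigoplus_j m_j^{\oplus\binom nj}$.

The group $\Hom(P_n,m_l)=m_l([n])$ is free of rank $\binom nl$. For $n=l$ this
gives $\Hom(m_l,m_l)=\Z$. In general, the summands of $P_n$ with $j=l$ account
for the whole rank, so $\Hom(m_n,m_l)=0$ if $n\neq l$. Finally, evaluation is a
map between functors of $F$ which are exact and preserve sums, and it is
bijective on the generators $m_l$.
\end{proof}

\para Let $I$ be a finite set. An \emph{extension} of $S\in\mathscr D$ by $I$
is a linear order $o$ on $S\sqcup I$ which induces the given order on $S$ and
has the same least element. We write $S\sqcup_oI$ for the resulting ordered set
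and put
\[
(\Phi_IF)(S)=\bigoplus_o F(S\sqcup_oI).
\]
Given $\theta:S\to T$ and an extension $o$ of $T$, let $\theta^*o$ be the
extension of $S$ which agrees with $o$ on $I$, and in which $s<i$ if and only
if $\theta(s)<i$. Then $\theta\sqcup1:S\sqcup_{\theta^*o}I\to T\sqcup_oI$ is a
morphism of $\mathscr D$. These morphisms make $\Phi_IF$ an object of
$\mathscr M$. The functor $\Phi_I$ is exact and preserves sums.

An injection $I'\to I$ induces $\Phi_I\to\Phi_{I'}$: restrict the order, and
apply $F$ to $S\sqcup I'\to S\sqcup I$. Extending by $I$ and then by $J$ is the
same as extending by $I\sqcup J$. Hence
\[
\Phi_I\Phi_J=\Phi_{I\sqcup J},\qquad\Phi_\emptyset=\mathrm{id}.
\]
These identifications are associative and natural in $J$. They are also natural
in $I$, because $\theta^*o$ is the restriction of $o$ when $\theta$ is
injective.

\para Put $L_{a,b}(I)=\Hom(m_a,\Phi_Im_b)$, and $L_{a,b}(I)=0$ if an index is
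negative. This group is a summand of $(\Phi_Im_b)([a])$, so it is free of finite
rank. Define $x\cdot y=\Phi_I(y)\circ x$ for $x\in L_{a,b}(I)$ and
$y\in L_{b,c}(J)$. By Lemma~\ref{ss} applied to $F=\Phi_Jm_c$, this product is
an isomorphism
\begin{equation}\label{face}
\bigoplus_bL_{a,b}(I)\ot L_{b,c}(J)\xrightarrow{\ \sim\ }L_{a,c}(I\sqcup J).
\end{equation}
It is associative, unital, and natural in $I$ and $J$.

\para We next define a shift $\sigma:\mathscr M\to\mathscr M$ by
\[
(\sigma F)(S)=\bigoplus_{S'}F(S'),
\]
where $S'$ runs over the non-empty \emph{proper} initial segments of $S$. A map
$\theta:S\to T$ sends the summand $F(T')$ to $F(\theta^{-1}T')$ if
$\theta^{-1}T'\neq S$, and to zero otherwise. A surjection $S'\to[n]$ extends
to a surjection $S\to[n+1]$ with value $n+1$ outside $S'$, and this identifies
$\sigma m_n$ with $m_{n+1}$. By Lemma~\ref{ss}, the map
$\sigma:\Hom(m_a,F)\to\Hom(m_{a+1},\sigma F)$ is therefore bijective.

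The group $(\Phi_I\sigma F)(S)$ is the sum of the $F(U)$ over the pairs
$(o,U)$, with $U$ a non-empty proper initial segment of $S\sqcup_oI$. Morphisms
of $\mathscr D$ do not change $U\cap I$, so the pairs with $I\subset U$ span a
direct summand of the functor $\Phi_I\sigma F$. Such a pair amounts to a proper
initial segment $S'=U\cap S$ together with an extension of $S'$ by $I$, the
elements of $S\smallsetminus S'$ being placed last. This summand is thus
$\sigma\Phi_IF$, and we obtain a split injection
\[
\beta_I:\sigma\Phi_I\to\Phi_I\sigma .
\]
It is natural for injections in $I$, since restricting an order leaves
$S\smallsetminus S'$ last. Moreover
\begin{equation}\label{beta}
\beta_{I\sqcup J}=(\Phi_I\beta_J)\circ(\beta_I\Phi_J),\qquad
\beta_\emptyset=\mathrm{id}.
\end{equation}
Indeed, both sides of the first equation take an order on $S'\sqcup I\sqcup J$,
append $S\smallsetminus S'$ to it, and act as the identity on
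$F(S'\sqcup I\sqcup J)$.

\para \textit{Proof of Theorem~\ref{thm:R}.} Define split injections
$s:L_{a,b}(I)\to L_{a+1,b+1}(I)$, natural in $I$, by
$s(x)=\beta_I\circ\sigma(x)$. By \eqref{beta} and the naturality of $\beta_I$,
\[
s(x\cdot y)=\Phi_I(\beta_J)\circ\beta_I\circ\sigma\Phi_I(y)\circ\sigma(x)
=\Phi_I(\beta_J\circ\sigma(y))\circ\beta_I\circ\sigma(x)=s(x)\cdot s(y).
\]
Put
\[
L(I)=\bigoplus_{j\in\Z}\ \colim_{a\to\infty}L_{a,a+j}(I).
\]
Write \eqref{face} in the form
$\bigoplus_{i+j=n}L_{a,a+i}(I)\ot L_{a+i,a+i+j}(J)\cong L_{a,a+n}(I\sqcup J)$
and pass to the colimit over $a$. We obtain natural, associative and unital
isomorphisms $L(I)\ot L(J)\cong L(I\sqcup J)$, with $L(\emptyset)=\Z$.

The functor $\Phi_I$ and the map $\beta_I$ split according to the linear order
induced on $I$, and $\Sigma_I$ permutes the summands simply transitively. Each
of the resulting summands of $L(I)$ is a sum of sequential colimits of split
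injections between free abelian groups, so it is free. Hence $L(I)$ is free
over $\Z[\Sigma_I]$. Finally, $m_0=P_0$ and $[0]$ has exactly one extension by
a point, so $L_{0,0}(\{1\})\to L_{0,0}(\emptyset)$ is bijective. This gives
$v\in V$ with $\varepsilon(v)=1$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence}

\para\label{day} Functors from $\FI$ to complexes, or \emph{$\FI$-complexes},
form a symmetric monoidal category: $M\boxtimes N$ is the left Kan extension of
$M(I)\ot N(J)$ along $\sqcup$, and the unit is the constant functor $\Z$. Its
commutative monoids are the lax symmetric monoidal functors. Put
$\Lambda M=L\ot_{\FI}M$. Then $\Lambda\Z=L(\emptyset)=\Z$, and
Theorem~\ref{thm:R} gives
\[
\Lambda(M\boxtimes N)=\int^{I,J}L(I\sqcup J)\ot M(I)\ot N(J)
\cong\Lambda M\ot\Lambda N .
\]
So $\Lambda$ is monoidal, and \ref{principle} applies.

\para Let $U_n$ be the complex $\Z^{[n]}\to\Z^{[n]}/\Z1$, in degrees $0$ and
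$1$, of affine functions on the $n$-simplex and their differentials. Put
$M_n(I)=U_n^{\ot I}$, where injections act by inserting $1$. This is a
simplicial commutative monoid in $\FI$-complexes; it is the one used in
\cite{RSa}. We set
\[
\Omega_n=\Lambda M_n .
\]
Then $\Omega$ is a simplicial differential graded algebra, equipped with maps
$R_{m,n}:\Omega_m^p\ot\Omega_n^q\to\Omega_n^q\ot\Omega_m^p$ that are simplicial
in $m$ and $n$ separately.

Write $U_n=\Z1\oplus D_n$, where $D_n$ is the contractible subcomplex generated
by the functions vanishing at the vertex $0$. We have
$M_n(I)=\bigoplus_r\Z\FI(\{1,\dots,r\},I)\ot_{\Sigma_r}D_n^{\ot r}$, and hence
\begin{equation}\label{poincare}
\Omega_n=\bigoplus_{r\geq0}V^{\ot r}\ot_{\Sigma_r}D_n^{\ot r}.
\end{equation}
This is a polynomial de Rham complex in $n$ copies of the quantum space $V$, in
the manner of \cite{WZ}. Since $V^{\ot r}$ is free over $\Z[\Sigma_r]$, the
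term of index $r$ is a sum of copies of $D_n^{\ot r}$. We conclude that
$\Omega_n$ is a free abelian group and that \emph{the Poincar\'e lemma holds
over $\Z$}: the unit $\Z\to\Omega_n$ is a homotopy equivalence.

Let $\xi\in U_1^0$ be the function with values $0$ and $1$. The faces of
$v\ot\xi\in\Omega^0_1$ are $0$ and $\varepsilon(v)=1$.

\para A \emph{$q$-form} on $X$ is a simplicial map $X\to\Omega^q$ whose image
lies in a finitely generated simplicial subgroup. The last condition is
automatic if $X$ is finite. The tensor product of two finitely generated
simplicial abelian groups is finitely generated, because
$\Delta^a\times\Delta^b$ is finite. So the forms make up a differential graded
subalgebra $\A(X)$ of $\Hom(X,\Omega)$, and it is torsion-free.

Let $N$ denote normalization, and consider the double complexes
\[
K^{j,q}=\bigoplus_iC^{i+j}(X)\ot N_i\Omega^q\ \subset\
\widehat K^{j,q}=\prod_i\Hom(N_{i+j}\Z X,N_i\Omega^q)
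\qquad(j\in\Z,\ q\geq0).
\]
By the Dold--Kan theorem, $\Hom(X,\Omega^q)$ is the kernel of
$\widehat K^{0,q}\to\widehat K^{1,q}$. As $N\Omega^q$ is free, $\A^q(X)$ is the
kernel of $K^{0,q}\to K^{1,q}$.

\para We prove (a) and (b) of Theorem~\ref{thm:forms} by the usual argument,
\textit{cf.}~\cite{Ca}. The element $v\ot\xi$ shows that $\pi_0\Omega^0$ is the
zero ring. Each $\pi_*\Omega^q$ is a module over it, so $N\Omega^q$ is acyclic,
and therefore contractible. Thus the rows $K^{*,q}$ and $\widehat K^{*,q}$ are
contractible. The same holds with relative cochains in place of $C^*(X)$, which
shows that inclusions induce surjections. The statement about pushouts follows
from the corresponding one for $C^*$.

By the Poincar\'e lemma, $N_i\Omega^*$ is contractible for $i>0$, and
$N_0\Omega^*\simeq\Z$. So $C^j(X)$ maps quasi-isomorphically to the $j$-th
column of either double complex. Restricting to the quadrant $j\geq0$, we get
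quasi-isomorphisms
\[
\A(X)\to\mathrm{Tot}\,K^{\geq0,*}\leftarrow C^*(X),\qquad
\Hom(X,\Omega)\to\mathrm{Tot}\,\widehat K^{\geq0,*}\leftarrow C^*(X).
\]
The argument applies equally, and naturally, with $\Omega$ replaced by the
simplicial algebra $\Gamma_n=C^*(\Delta^n)$ or by $\Omega\ot\Gamma$. Hence the
algebra maps
\[
\A(X)\to\Hom(X,\Omega\ot\Gamma)\leftarrow\Hom(X,\Gamma)=C^*(X)
\]
are quasi-isomorphisms.

\para It remains to define the braiding. Since the rows of $K$ are
contractible, $\A^p(X)\ot\A^q(Y)$ is the common kernel of the two horizontal
differentials on $K^{0,p}(X)\ot K^{0,q}(Y)$. The group $C^i(X)\ot C^j(Y)$ embeds
in the group of functions on $X_i\times Y_j$. So $\A^p(X)\ot\A^q(Y)$ is the
group of those bisimplicial maps $X_m\times Y_n\to\Omega^p_m\ot\Omega^q_n$
whose normalization lies in
\[
\bigoplus_{i,j}C^i(X)\ot C^j(Y)\ot N_i\Omega^p\ot N_j\Omega^q .
\]
Composition with the bisimplicial map $R_{m,n}$ acts on the last two factors
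only. After exchanging the variables, it therefore defines a natural map
$\A^p(X)\ot\A^q(Y)\to\A^q(Y)\ot\A^p(X)$.

Likewise $\A(X)^{\ot3}$ embeds in the group of trisimplicial maps, and products
of forms are computed by restricting to a diagonal and multiplying in $\Omega$.
The axioms, including $R^2=1$, can thus be checked on tuples of simplices. There
they are images under $\Lambda$ of identities between the commutative monoids
$M_n$. This proves Theorem~\ref{thm:forms}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reconstruction}

\para\label{diagram} In this section, mapping spaces, limits and colimits are
taken in the homotopical sense. \emph{Algebra} means associative differential
graded ring. Let $\CC_X$ be the $\Fin$-diagram of algebras
$S\mapsto C^*(X^S)$.

By Theorem~\ref{thm:forms}(c) and the equation $\mu R=\mu$, the projections
$X^S\to X$ induce maps $\A(X)\to\A(X^S)$ that satisfy \eqref{rel}. We get
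$\A(X)^{[S]}\to\A(X^S)$, natural in $S$ and $X$. By the K\"unneth theorem it is
a quasi-isomorphism if the homology groups of $X$ are finitely generated. By
\ref{powers}, twisted powers define a functor from $\mathscr H$ to the homotopy
category of $\Fin$-diagrams of algebras, and for such $X$ this functor sends
$\A(X)$ to $\CC_X$. Our task is to extract a map of spaces from a map
$\CC_Y\to\CC_X$.

\para\label{facts} Until \ref{end}, $X$ is a finite simplicial set and $Y$ is
nilpotent of finite type, with rationalization $Y_\Q$ and $p$-completion $Y_p$.
A space is \emph{$p$-finite} if it has finitely many components, each with
finitely many non-zero homotopy groups, all finite $p$-groups. We use the
following classical facts.
\begin{enumerate}
\item[(i)] The Postnikov tower of $Y$ can be refined by principal fibrations
with fibres $K(\pi,n)$, $\pi$ cyclic. Their $p$-completions are principal with
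fibres $K(\pi\ot\Z_p,n)$. Each component of $\Map(X,Y)$ is nilpotent of finite
type, and its rationalization and $p$-completion are the corresponding
components of $\Map(X,Y_\Q)$ and $\Map(X,Y_p)$ \cite[V, VI]{BK}, \cite{MP}.
\item[(ii)] $Y_p$ is the limit of a tower of $p$-finite spaces $Y_\alpha$ such
that $\colim H^*(Y_\alpha;\F_p)=H^*(Y;\F_p)$ \cite[III]{BK}.
\item[(iii)] $C^*(-;\F_p)$ takes finite limits of $p$-finite spaces to colimits
of $E_\infty$-algebras. This is the Eilenberg--Moore theorem, in the form given
by \cite{Dw}; \textit{cf.}~\cite{M1}.
\item[(iv)] $Y_\Q$ is the space of $E_\infty$-maps $C^*(Y;\Q)\to\Q$
\cite{Su,BG}.
\end{enumerate}

\para Let $B(X,Y)$ be the geometric realization of the simplicial algebra
$[n]\mapsto\CC_Y(X_n)$. The diagram $\CC_X$ is the totalization of the diagrams
$S\mapsto\Z^{\Fin(S,X_n)}$, each of which is the right Kan extension of $\Z$
from the single object $X_n$. Hence, naturally in $X$ and $Y$,
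\begin{equation}\label{adj}
\Map(\CC_Y,\CC_X)\simeq\Map_{\mathrm{Alg}}(B(X,Y),\Z).
\end{equation}

Now $\CC_Y(S)$ is the coproduct of $S$ copies of the $E_\infty$-algebra
$C^*(Y)$, and realizations are computed on underlying complexes. So, for any
commutative ring $k$, the algebra $k\ot B(X,Y)$ underlies the $E_\infty$-algebra
$X\ot C^*(Y;k)$, the colimit over $X$ of the constant diagram. A map $f:X\to Y$
gives a map $B(X,Y)\to\Z$. A map $g:X\to Y_p$ gives a map $B(X,Y)\to\Z_p$,
because $C^*(Y_p;\Z_p)\simeq C^*(Y;\Z_p)$. We denote these by $f$ and $g$ again.

The inclusions of the factors define a natural chain map
$C_*(X)\ot C^*(Y)\to B(X,Y)$, written $z\ot a\mapsto a/z$. Under \eqref{adj},
the value of $\phi$ on $a/z$ is $\langle\phi(a),z\rangle$.

\para\label{modp} Write $B=B(X,Y)$ and $B/p=\F_p\ot B$. By (ii) and (iii),
\[
B/p\simeq\colim_\alpha C^*(\Map(X,Y_\alpha);\F_p).
\]
Also $[X,Y_p]=\lim[X,Y_\alpha]$, since the groups in the relevant $\lim^1$ term
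are finite. Thus $H^i(B/p)=0$ for $i<0$, and $H^0(B/p)$ is the ring of locally
constant $\F_p$-valued functions on the profinite set $[X,Y_p]$.

Consequently, an algebra map $\phi:B\to\Z$ determines a unique class
\[
g_p(\phi)\in[X,Y_p]
\]
inducing the same homomorphism $H^0(B/p)\to\F_p$. This class is natural in $X$
and $Y$. Evaluation on the classes $a/z$ shows that $\phi$ and $g_p(\phi)$
induce the same map $H^*(Y;\F_p)\to H^*(X;\F_p)$.

\begin{Proposition}\label{integral}
For every algebra map $\phi:B(X,Y)\to\Z$ there is exactly one $f\in[X,Y]$ whose
image in $[X,Y_p]$ is $g_p(\phi)$ for all primes $p$.
\end{Proposition}

\para We need two lemmas about bar constructions. Let $B$ be a cofibrant
algebra, and let $x,y:B\to k$ be algebra maps to a commutative ring. The bar
construction
\[
T_B(x,y)=\bigoplus_{r\geq0}k\ot B[1]^{\ot r}
\]
computes $k\ot^{\mathbb L}_{k\ot B}k$ for the module structures $x$ and $y$. We
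write $1$ for its empty word and $[b]$ for a word of length one, so that
\begin{equation}\label{bar}
d[b]=(x(b)-y(b))\cdot1-[db].
\end{equation}
Deconcatenation is a chain map
$\Delta:T_B(x,y)\to T_B(x,y)\ot_kT_B(y,y)$.

\begin{Lemma}\label{padic}
Let $B$ be a cofibrant model of $B(X,Y)$. If $x,y:B\to\Z_p$ induce the same map
on $H^0(B/p)$, then $1$ is not a torsion element of $H^0T_B(x,y)$.
\end{Lemma}

\begin{proof}
Put $T=T_B(x,y)$ and $H=H^*(B/p)$. The filtration of $T/p$ by length is
increasing, exhaustive and bounded below. It gives a convergent spectral
sequence from $\mathrm{Tor}^H(\F_p,\F_p)$ to $H^*(T/p)$. To compute this Tor we
may localize the graded commutative ring $H$ at the common kernel of $x$ and $y$
in $H^0$. By \ref{modp}, the result is a connected non-negatively graded
algebra. So $\mathrm{Tor}_0=\F_p\cdot1$, and $\mathrm{Tor}_r$ lies in internal
degrees $\geq r$, that is, in total degrees $\geq0$.

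It follows that $H^{-1}(T/p)=0$ and that $1\neq0$ in $H^0(T/p)$. The first
fact shows that the $\Z_p$-module $H^0T$ is torsion-free, and the second that
$1$ is non-zero in it.
\end{proof}

\begin{Lemma}\label{rational}
Let $B$ be as above, and let $f:X\to Y$, $\kappa\in H^{n+1}(Y)$ and
$z\in H_n(X)$. Suppose that $\langle\gamma^*\kappa,z\times[S^1]\rangle=0$ for
every loop $\gamma:X\times S^1\to Y$ at $f$. If $u\in B^1$ represents
$\kappa/z$, then $[u]$ is a boundary in $\Q\ot T_B(f,f)$.
\end{Lemma}

\begin{proof}
Represent the augmented $E_\infty$-algebra $(\Q\ot B,f)$ by a cellular, possibly
unbounded, commutative differential graded $\Q$-algebra $C$, with augmentation
ideal $J$. The map $[c_1|\cdots|c_r]\mapsto\frac1{r!}\,sc_1\cdots sc_r$ from the
normalized bar construction of $C$ to $\Sym((J/J^2)[1])$ is a
quasi-isomorphism. Indeed, filtering lexicographically by the degrees in the
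cells reduces this to the usual computation of Tor over a symmetric algebra. So
it suffices to show that $u$ vanishes in $H^1(J/J^2)$.

Otherwise there is a map of augmented algebras
$C\to\Q\oplus\Q[-1]\simeq C^*(S^1;\Q)$ which does not kill $u$. It is a loop at
$f$ in the space of $E_\infty$-maps $C\to\Q$, and this space is $\Map(X,Y_\Q)$
by (iv). Hence the homomorphism
\[
\pi_1(\Map(X,Y_\Q),f)\to\Q,\qquad
\gamma\mapsto\langle\gamma^*\kappa,z\times[S^1]\rangle
\]
is non-zero. By (i), its source is the rationalization of
$\pi_1(\Map(X,Y),f)$, on which it vanishes. This is a contradiction.
\end{proof}

\para \textit{Proof of Proposition~\ref{integral}.} As $X$ is finite, we may
replace $Y$ by a finite stage of the tower in (i) and argue by induction, the
case of a point being trivial. Let then $Y\to Y'$ be a principal fibration with
fibre $K(\pi,n)$, $\pi$ cyclic, and class $\kappa\in H^{n+1}(Y';\pi)$. Assume
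the result for $Y'$. Put $B=B(X,Y)$, $B'=B(X,Y')$ and $g_p=g_p(\phi)$. Let
$f':X\to Y'$ be the map associated with $\phi|_{B'}$. Any solution $f$ has to
lie over $f'$.

Since $g_p$ lifts $f'$, the class $f'^*\kappa$ vanishes in
$H^{n+1}(X;\pi)\ot\Z_p$ for all $p$. It is therefore zero, and we choose a lift
$f:X\to Y$ of $f'$. Let $G$ be the cokernel of
\[
\kappa_*:\pi_1(\Map(X,Y'),f')\to H^n(X;\pi).
\]
Taking differences with $f$ identifies the fibre of $[X,Y]\to[X,Y']$ over $f'$
with $G$. By (i), it identifies the corresponding fibre of
$[X,Y_p]\to[X,Y'_p]$ with $G\ot\Z_p$. Let $c_p\in G\ot\Z_p$ correspond to
$g_p$.

The group $G$ is finitely generated, so $G\to\prod_pG\ot\Z_p$ is injective.
This proves uniqueness. The family $(c_p)$ lies in the image if and only if,
for every $\lambda:G\to\Z$, all the $\lambda(c_p)\in\Z_p$ are equal to the same
integer. It is therefore enough to show that
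\begin{equation}\label{claim}
\lambda(c_p)\ \text{is a rational number independent of $p$}.
\end{equation}
We may assume $\pi=\Z$, since otherwise $G$ is finite. Then $\lambda$ is
evaluation on some $z\in H_n(X)$, and $(f',\kappa,z)$ satisfies the hypothesis
of Lemma~\ref{rational}.

Represent $B'\to B$ by a cofibration of cofibrant algebras, and $\phi$ and $f$
by actual homomorphisms $B\to\Z$. A cocycle representing $\kappa$ has a
tautological primitive $\vartheta\in C^n(Y)$. The difference of two lifts $g$
and $f$ of the same map is the class of $g^*\vartheta-f^*\vartheta$. Dividing
$\vartheta$ by $z$ gives a class in $H^0(B/B')$. Represent it by $t\in B^0$, so
that $u=dt$ lies in $B'$ and represents $\pm\kappa/z$.

Choose a representative of $g_p$ lying over $f'$. It gives a point in the
homotopy fibre of $\Map(B,\Z_p)\to\Map(B',\Z_p)$ over $f|_{B'}$. Since $B'\to B$
is a cofibration, this point is represented by a homomorphism $g_p:B\to\Z_p$
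that agrees with $f$ on $B'$. By the definition of $t$, we have
$g_p(t)-f(t)=\lambda(c_p)$. Now \eqref{bar} yields
\begin{equation}\label{first}
[u]=\bigl(\phi(t)-f(t)-\lambda(c_p)\bigr)\cdot1
\qquad\text{in }H^0T_B(\phi,g_p).
\end{equation}

The complex $T'=\Q\ot T_{B'}(\phi,f)$ does not depend on $p$, and it maps to
$\Q\ot T_B(\phi,g_p)$ for every $p$. By Lemma~\ref{padic}, $1\neq0$ in $H^0T'$.
Choose a chain map $h:T'\to\Q$ with $h(1)=1$. The chain map
\[
(h\ot1)\Delta:T'\to\Q\ot T_{B'}(f,f)
\]
sends each word to itself plus shorter words, so it is an isomorphism. It sends
$[u]-h([u])\cdot1$ to $[u]$, which is a boundary by Lemma~\ref{rational}.
Hence $[u]=h([u])\cdot1$ in $H^0T'$. Comparing with \eqref{first} and using
Lemma~\ref{padic} once more, we find
\[
\lambda(c_p)=\phi(t)-f(t)-h([u]).
\]
This proves \eqref{claim}.\qed

\para\label{end} \textit{Proof of Theorem~\ref{thm:main}.} Let $X$ be finite.
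By \ref{diagram} and \eqref{adj}, a morphism $\A(Y)\to\A(X)$ in $\mathscr H$
gives a map $B(X,Y)\to\Z$, and Proposition~\ref{integral} assigns to it a class
in $[X,Y]$. By uniqueness this assignment is natural and sends $\A(f)$ to $f$.
This is the second assertion.

Now let $X$ and $Y$ be nilpotent of finite type. If they are weakly equivalent,
then $\A(X)\cong\A(Y)$ in $\mathscr H$ by Theorem~\ref{thm:forms}(a).
Conversely, an isomorphism in $\mathscr H$ gives an equivalence
$\phi:\CC_Y\to\CC_X$. The space $X$ has a CW model with finite skeleta
\cite[\S4.5]{MP}, so we may take it to be an increasing union of finite
simplicial sets $X^{(m)}$. The composites $\CC_Y\to\CC_{X^{(m)}}$ give
compatible classes in $[X^{(m)},Y]$, and these extend to a map $f:X\to Y$.

By \ref{modp}, $f$ and $\phi$ agree on mod $p$ cohomology for every $p$. So $f$
is a mod $p$ homology isomorphism for every $p$. As the spaces are of finite
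type, $f$ is an integral homology isomorphism. As they are nilpotent, it is a
weak equivalence.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rectification}

\para We first replace $L$ by a resolution of $\Z$. Let $P$ be the
$\FI$-complex with $\Z\FI([r],-)$ in degree $-r$, for $r\geq0$, and with the
alternating sum of the face maps as differential. It has an augmentation
$P\to\Z$. The complex $\Lambda P$ is $\cdots\to V^{\ot2}\to V$, with faces given
by $\varepsilon$, and $v\ot-$ contracts it onto $\Z$. Put
\[
\widetilde L(I)=\Lambda(P^{\boxtimes I}).
\]
The symmetry of $\boxtimes$ and the augmentation make $\widetilde L$ a monoidal
functor from $\FI^{\mathrm{op}}$ to complexes, with a monoidal
quasi-isomorphism $\widetilde L\to\Z$.

As a graded group, $\widetilde L(I)$ is the sum of the $L(\coprod_i[r_i])$ over
the families $(r_i)_{i\in I}$. The stabilizer of a family in $\Sigma_I$ embeds
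in the symmetric group of $\coprod_i[r_i]$, and acts through it up to sign. So
$\widetilde L(I)$ is a free resolution of $\Z$ over $\Z[\Sigma_I]$. As in
\ref{day}, the functor $\widetilde\Lambda M=\widetilde L\ot_{\FI}M$ is monoidal,
from $\FI$-complexes of $k$-modules to complexes of $k$-modules.

\para We use the following theorem of Richter and Shipley \cite[\S9]{RSh}; see
also \cite[\S\S2, 4]{RSa}. Commutative monoids in $\FI$-complexes of $k$-modules
form a model category whose weak equivalences are detected by $\hocolim_{\FI}$,
and $\hocolim_{\FI}$ identifies its homotopy theory with that of
$E_\infty$-algebras over $k$. Its cofibrations are generated by freely attaching
cells $F_m[q]$, where $F_m=k\FI(\{1,\dots,m\},-)$, $m\geq1$ and $q\in\Z$.

\para \textit{Proof of Theorem~\ref{thm:rect}.} Choose functorially a cellular
commutative monoid $M$ representing $E$, and put $A=\widetilde\Lambda M$. It is
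$R$-commutative by \ref{principle}. The coproduct of $S$ copies of $M$ is
$M^{\boxtimes S}$, which is again cellular and represents
$E^{\ot^{\mathbb L}S}$. By \ref{powers}, the inclusions of the factors induce an
isomorphism $A^{[S]}\cong\widetilde\Lambda(M^{\boxtimes S})$.

For any monoid $M'$, the two-sided bar construction over $\FI$, with its shuffle
product, provides natural maps of associative algebras
\[
\widetilde\Lambda M'\longleftarrow\widetilde L\ot^{\mathbb L}_{\FI}M'
\longrightarrow\Z\ot^{\mathbb L}_{\FI}M'=\hocolim_{\FI}M' .
\]
The second is a quasi-isomorphism. It remains to prove that the first is one
when $M'$ is a cellular commutative monoid.

Order the monomials in the cells lexicographically, starting from the last
cell that occurs. This gives a well-ordered filtration of $M'$ by subcomplexes,
which splits if differentials are ignored. Its quotients have the form
\[
\Sym^{r_1}(F_{m_1}[q_1])\boxtimes\dots\boxtimes\Sym^{r_l}(F_{m_l}[q_l])
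=F_n\ot_G\chi .
\]
Here $n=\sum r_im_i$, $G=\prod\Sigma_{r_i}$, and $\chi$ is a sign character
placed in one degree. Since all $m_i\geq1$, the group $G$ embeds in $\Sigma_n$.
It thus acts freely on the values of $F_n$ and on $\widetilde L(\{1,\dots,n\})$.
On such a quotient, both the derived and the ordinary tensor product with
$\widetilde L$ are therefore computed by
$k\ot\widetilde L(\{1,\dots,n\})\ot_G\chi$. This is a complex of free
$k$-modules, and transfinite induction completes the proof.\qed

\para \textbf{Two examples.} The identity
\[
(n+1)\binom{n+1}b=(b+1)\binom n{b+1}+(2b+1)\binom nb+b\binom n{b-1}
\]
computes the rank of $(\Phi_{\{1\}}m_b)([n])$. It shows that $L_{a,b}(\{1\})$
has rank $b+1$, $2b+1$ or $b$ for $a=b+1$, $b$ or $b-1$, and is zero otherwise.
By \eqref{face}, $L_{0,0}(\{1,2\})$ has a basis $v\ot v$, $e\ot e'$, where $e$
and $e'$ generate $L_{0,1}(\{1\})$ and $L_{1,0}(\{1\})$. It also has as a basis
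the two orders on $\{1,2\}$, which $R$ exchanges, and one of which is $v\ot v$.
Their difference generates the kernel of $\varepsilon\ot\varepsilon$. For a
suitable sign of $e$, we get
\[
R(v\ot v)=v\ot v+e\ot e',\qquad R(e\ot e')=-e\ot e'.
\]

\para Consider finally the interval. By \eqref{poincare},
$\A(\Delta^1)=\Omega_1$ is generated by coordinates $x_w=w\ot\xi$, linear in
$w\in V$, and by their differentials. For $x=x_v$ the formula above gives
\[
dx\;x=x\,dx+x_e\,dx_{e'},\qquad d(x^2)=2x\,dx+x_e\,dx_{e'} .
\]
The first rule takes the place of the rule $dx\;x=q\,x\,dx$ of \cite{KS}. The
second shows how the classical obstruction disappears: $x^2$ is no longer a
cocycle modulo $2$.

\end{document}
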